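\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\td}{\tilde d}
\newcommand{\tX}{\tilde X}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Classification of the quasi-stationary distributions of a stochastic chemostat}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all the quasi-stationary distributions with bounded nutrient of the chemostat model of Collet, Mart\'inez, M\'el\'eard and San Mart\'in. The rates are only assumed continuous and monotone, and the death rate may blow up arbitrarily fast as the nutrient vanishes. There is no such distribution, exactly one, or a continuum, and an explicit test decides which case occurs. The Crump--Young model always has a continuum, with exactly one member for each extinction rate up to a maximal one. Under a Dini condition at a single point, we also prove exponential convergence of the conditioned process, from initial laws with a polynomial moment whose threshold order is sharp.
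\end{abstract}

\section{Introduction}

A chemostat is a stirred vessel through which a nutrient solution flows at a constant rate, feeding a bacterial culture and washing part of it away. Its classical theory is deterministic \cite{SW}. Crump and O'Young \cite{CY} kept a differential equation for the nutrient but let the bacteria divide and leave at random. The culture then dies out almost surely, and its state before extinction is described by quasi-stationary distributions (QSDs).

Collet, Mart\'inez, M\'el\'eard and San Mart\'in \cite{CMMS} added a maintenance consumption $\eta$ and a death rate $d(y)$ depending on the nutrient concentration $y$. Their main theorem gives the existence of a QSD when $d(y)=O(y^{-\sigma})$ near $0$ for some $\sigma<1$. The strongest later result we know is due to Cloez and Fritsch \cite{CF}. It concerns the Crump--Young case $d=0$, $\eta=0$, with a locally Lipschitz birth rate $b$. It assumes that $b(y_1)$ exceeds the dilution rate $D$, where $y_n$ is the equilibrium concentration for $n$ bacteria. They prove uniqueness of the QSD, and exponential convergence to it, among laws integrating $\rho^n+y^{-1}+(y_1-y)^{-p}$ for suitable $\rho>1$ and $p>0$. They also prove convergence from every initial point.

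In this work we find all QSDs with bounded nutrient for the general model, with none of these restrictions (Theorem \ref{main}). A QSD exists unless $d(0)=\infty$ and the inflow cannot cover the maintenance of one bacterium. We give a necessary and sufficient condition for uniqueness, and we list the QSDs when it fails. When the inflow covers that maintenance and $d$ is integrable at $0$, the condition reads
\[
\sum_{n\ge1}\frac1{n\,(D+d(y_n))}<\infty .
\]
In particular, uniqueness fails for the Crump--Young model once the moment restriction of \cite{CF} is removed. We also extend the exponential convergence of \cite{CF} to the general model, under a Dini condition on $d$ at $y_1$ (Theorem \ref{conv}). We do not study laws with unbounded nutrient, nor the domains of attraction of the additional QSDs.

The alternative between none, one and a continuum was found by van Doorn \cite{vD} for birth and death chains; see Yamato \cite{Ya} for skip-free chains. Here the nutrient is a second coordinate, so these results do not apply. We borrow several ideas. Lyapunov functions mixing population and nutrient appear in \cite{CMMS}. Exact hitting of points and comparison of survival from different points are used in \cite{CF}, following the general method of \cite{CV}. Regeneration at an atom is classical \cite{Nu}. Obtaining QSDs from normalized Green kernels goes back to \cite{FKMP} and is developed for countable chains in \cite{BJ}. The main new step is to show that the chemostat can descend from an infinite population over an infinite time in at most one way.

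Section 2 describes the process and Section 3 studies its extinction time. The classification is stated in Section 4, and its proof is completed in Section 5. Section 6 treats convergence.

\section{The Population-Nutrient Process}

The state $Z_t=(N_t,Y_t)$ consists of the number of bacteria and the nutrient concentration. The parameters are the following.

\medskip\noindent$\bullet$ The dilution rate $D$, the input concentration $y^*$ and the yield $R$ are positive. The maintenance consumption is $\eta\ge0$.

\noindent$\bullet$ The birth rate $b:\RR_+\to\RR_+$ is continuous and nondecreasing, with $b(0)=0$ and $b(y)>0$ for $y>0$.

\noindent$\bullet$ The death rate $d:\RR_+\to[0,\infty]$ is continuous, nonincreasing, and finite on $(0,\infty)$.

\medskip\noindent These assumptions cover both \cite{CMMS} and \cite{CF}. Put
\[
\td=D+d,\quad q=\td+b,\quad m=\td-b,\quad \beta=b/R,\quad c(y)=D(y^*-y).
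\]
Let $G_n(y)=c(y)-n(\beta(y)+\eta)$ for $y>0$, and $G_n(0)=(Dy^*-n\eta)^+$. The generator is
\begin{align*}
\LL f(n,y)={}&nb(y)[f(n+1,y)-f(n,y)]+n\td(y)[f(n-1,y)-f(n,y)]\\
&+G_n(y)\,\partial_yf(n,y).
\end{align*}
As in \cite{CMMS}, the nutrient stays at $0$ while $n\eta\ge Dy^*$, and if $d(0)=\infty$ the whole population dies when $Y$ reaches $0$. Extinct states are merged into a point $\partial$, reached at time $T$. Functions vanish at $\partial$ unless otherwise stated.

Fix any $\hat y\ge y^*$. Until time $T$, the process stays in
\[
E=\NN^*\times[0,\hat y]\ \text{ if }d(0)<\infty,\qquad E=\NN^*\times(0,\hat y]\ \text{ if }d(0)=\infty .
\]
We write $x=(n,y)$ for its points, and call $n$ the level of $x$. There is no explosion, since $b$ is bounded on $[0,\hat y]$.

The function $G_n(y)+Dy$ is nonincreasing. Hence the flow of $G_n$ is unique forward in time, preserves order, and contracts distances at rate $D$. It converges to the unique zero $y_n$ of $G_n$, and
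\begin{equation}\label{speed}
|G_n(y)|\ge D|y-y_n|+n|\beta(y)-\beta(y_n)| .
\end{equation}
The sequence $y_n$ decreases to $0$, strictly while it is positive, and $y_n=0$ exactly when $n\eta\ge Dy^*$. By comparison,
\begin{equation}\label{comp}
Y_t\le y_n+(Y_s-y_n)^+e^{-D(t-s)}\quad\text{if }N\ge n\text{ on }[s,t].
\end{equation}

We write $P_tf(x)=\EE_xf(Z_t)$, and $J$ for the first jump time, extinction included. The jump rate at the $n$th equilibrium is $q_n=nq(y_n)\in(0,\infty]$. The total variation norm is $\|\cdot\|$, and $C$ denotes finite constants that may change from line to line.

\section{Study of the Extinction Time}

In this section $\eta<Dy^*$, so that $y_2<y_1$. Fix $z\in(y_2,y_1)$. The process regenerates at the point $o=(1,z)$. Let $\tau=\inf\{t>0:Z_t=o\}$ and $P^o_tf(x)=\EE_x[f(Z_t);t<\tau]$. For $\lambda>0$ define
\[
h_\lambda(x)=\EE_xe^{\lambda T},\qquad F_\lambda(x)=\EE_x[e^{\lambda\tau};\tau<\infty],
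\]
\[
W_\lambda=\int_0^\infty e^{\lambda t}P_t\,\dd t,\qquad U_\lambda=\int_0^\infty e^{\lambda t}P^o_t\,\dd t .
\]
Then $h_\lambda=1+\lambda W_\lambda1$, and the strong Markov property gives
\begin{equation}\label{ren}
h_\lambda\ge F_\lambda\,h_\lambda(o),\qquad
W_\lambda(x,\cdot)=U_\lambda(x,\cdot)+F_\lambda(x)\sum_{k\ge0}F_\lambda(o)^k\,U_\lambda(o,\cdot).
\end{equation}
Set
\[
\Lambda=\{\lambda>0:h_\lambda(o)<\infty\},\qquad \lambda_0=\sup\Lambda .
\]

\begin{lemma}\label{lyap}
Let $p>0$ and $0<\gamma<p\,\td(0)$. There are $\alpha>0$ and a compact set $K\subset E$ such that $V(n,y)=(n+\alpha y)^p$ satisfies $\LL V\le-\gamma V+C\one_K$.
\end{lemma}

\begin{proof}
Choose $\alpha>R$ so large that $\inf_{[0,\hat y]}(\td+(\alpha/R-1)b)>\gamma/p$. Since $G_n\le Dy^*-n\beta$, we have, uniformly in $y$ as $n\to\infty$,
\[
\LL V/V\le-(p-o(1))\,\td(y)-p(\alpha/R-1)\,b(y)+o(1).
\]
So $\LL V\le-\gamma V$ above some level $\ell$. For $n\le\ell$ we have $\LL V\le C-\td(y)/C$. If $d(0)=\infty$, this is at most $-\gamma V$ for small $y$.
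\end{proof}

Call $x$ \emph{accessible} if the process started at $o$ visits $x$ with positive probability.

\begin{lemma}\label{access}
$(i)$ For every compact $K\subset E$ there is $t_K$ such that $\inf_{x\in K}\PP_x(\tau\le t_K)>0$.

\noindent$(ii)$ If $n\ge2$ and $y\le y_1$, then $\PP_{(n,y)}$-almost surely $Z_J$ is accessible or equal to $\partial$.
\end{lemma}

\begin{proof}
$(i)$ Fix $z'\in(y_2,z)$ and prescribe the following jumps. All bacteria but one die within a short time. The survivor waits a fixed time, after which $Y>z$, and divides during the next unit of time. The two bacteria lower $Y$, and one dies while $Y$ crosses $(z',z)$. The other waits until $Y=z$. Uniformly over $K$, the duration and all rates are bounded, and the prescribed jumps have rates and time windows bounded below.

$(ii)$ Every $(k,u)$ with $0<u<y_1$ and $u\ne y_k$ is accessible. Indeed, take an open interval in $(0,y_1)$ from which the flow of $G_k$ leads to $u$. We can bring $Y$ into it, using level $1$ to go up or a high level to go down. We then move to level $k$ by rapid jumps, and wait.

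If $d(0)<\infty$ and $y_k=0$, then $(k-1,0)$ is accessible too. The flow at level $k+1$ reaches $0$ in finite time, and two deaths may follow.

Finally, on $\{Z_J\neq\partial\}$ we have $Y_J<y_1$, and $Y_J$ has no atom other than $y_n$. If $y_n>0$ then $y_{n\pm1}\ne y_n$. If $Y_J=0$ the jump is a death. This covers all cases.
\end{proof}

\begin{lemma}\label{finite}
We have $T<\infty$ almost surely, $0<\lambda_0<\infty$, and $F_{\lambda_0}(o)\le1$.
\end{lemma}

\begin{proof}
Lemma \ref{lyap} gives $P_1V\le e^{-\gamma}V+C$. By comparison with a linear birth and death process, $\PP_x(T\le1)$ is bounded below on each set where $V$ is bounded. Hence, for a large constant $L$, there is $s<1$ with $P_1(V+L)\le s(V+L)$. So $T$ has an exponential moment.

By \eqref{ren}, $F_\lambda(o)\le1$ for $\lambda\in\Lambda$. On the other hand $F_\lambda(o)\to\infty$ as $\lambda\to\infty$. Thus $\lambda_0<\infty$, and monotone convergence gives the last claim.
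\end{proof}

From now on, fix any $p>0$ with $p\,\td(0)>\lambda_0$, and take $\gamma\in(\lambda_0,p\,\td(0))$. Let $V$ and $K$ be given by Lemma \ref{lyap}, with $K$ enlarged to contain $\{1,2\}\times[z,\hat y]$. Dynkin's formula gives $(\gamma-\lambda_0)U_{\lambda_0}V\le V+CU_{\lambda_0}\one_K$. By Lemma \ref{access} and the Markov property,
\[
U_{\lambda_0}\one_K(x)\le C\,\EE_x\int_0^\tau e^{\lambda_0t}\one_{\tau\le t+t_K}\,\dd t\le Ct_KF_{\lambda_0}(x).
\]
Therefore
\begin{equation}\label{UF}
U_{\lambda_0}V\le C(V+F_{\lambda_0}),\quad\text{and in particular}\quad U_{\lambda_0}V(o)<\infty .
\end{equation}

Some statements will use the following condition, which holds for example if $d$ is H\"older continuous at $y_1$:
\begin{equation}\tag{D}
\int_{y_1/2}^{y_1}\frac{d(y)-d(y_1)}{y_1-y}\,\dd y<\infty .
\end{equation}
Put $r(x)=\EE_xe^{\lambda_0J}$.

\begin{lemma}\label{rates}
We have $r(o)<\infty$, $\lambda_0\le q_1$, and $\lambda_0<q_n$ for $n\ge2$. Under {\rm(D)}, $\lambda_0<q_1$.
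\end{lemma}

\begin{proof}
By \eqref{UF}, $\EE_oe^{\lambda_0(\tau\wedge T)}<\infty$. So $r(o)<\infty$. Since $n-1$ rapid births may occur, also $r(n,y)<\infty$ for some $y>y_n$, for each $n\ge2$.

Along the flow $y(s)$ at level $n$, the jump rate tends to $q_n$. This gives $\lambda_0\le q_n$. If $q_n<\infty$, the inequality is strict provided that $\int_0^\infty(nq(y(s))-q_n)^+\dd s<\infty$.

For $n\ge2$ the flow comes from the right. The integrand is then at most $n(b(y(s))-b(y_n))$, so the integral is at most $R\hat y$ by \eqref{speed}. For $n=1$ the flow comes from the left and the integrand is at most $d(y(s))-d(y_1)$. The integral is then finite by \eqref{speed} and (D).
\end{proof}

Let $E'=E$ if $\lambda_0<q_1$. If $\lambda_0=q_1$, let
\[
E'=\{(n,y)\in E:\ y\le y_1,\text{ and }n\ge2\text{ or }y\le z\}.
\]

\begin{proposition}\label{harnack}
On $E'$ we have $h_\lambda\le Ch_\lambda(o)V$, with $C$ independent of $\lambda\in\Lambda$. Moreover $F_{\lambda_0}\le CV$ and $U_{\lambda_0}V\le CV$ on $E'$.
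\end{proposition}

\begin{proof}
The last two bounds follow from the first by \eqref{ren}, monotone convergence and \eqref{UF}. For the first, consider the positive multiples $w$ of the bounded functions $x\mapsto\EE_xe^{\lambda(T\wedge s)}$, where $\lambda\le\lambda_0$ and $s>0$. We include their value at $\partial$. For every stopping time $\sigma\le T$,
\begin{equation}\label{sandwich}
\EE_xw(Z_\sigma)\le w(x)\le\EE_x[e^{\lambda_0\sigma}w(Z_\sigma)].
\end{equation}
If the bound fails, there are such functions $w_k$ with $\sup_{E'}w_k/V=1$ and $w_k(o)\to0$. By the left inequality, $w_k\to0$ at $\partial$ and at every accessible point.

\smallskip\noindent\emph{Step 1: $w_k\to0$ pointwise on $E'$.} The function $r$ is bounded on each level with $q_n>\lambda_0$, since the flow converges uniformly to $y_n$.

When $\lambda_0=q_1$ we need an estimate on level $1$. The flow from $z$ does not reach $y_1$ in finite time, because $r(o)<\infty$. It reaches $y\in(z,y_1)$ at a time $t\le D^{-1}\log(y_1/(y_1-y))$, and
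\[
r(o)\ge r(1,y)\exp\int_0^t\bigl(q_1-q(y(s))\bigr)\dd s\ge C^{-1}e^{-Dt/2}\,r(1,y).
\]
Hence $w_k(1,y)\le Cr(1,y)\le C(y_1-y)^{-1/2}$ on $(z,y_1)$. Also, $r$ is bounded on level $1$ for $y\le z$.

Now let $n\ge2$ and $y\le y_1$. The variables $e^{\lambda_0J}w_k(Z_J)$ have an integrable majorant. In the case just discussed, this holds because the flow at level $2$ crosses $(z,y_1)$ at a speed bounded below, so that $Y_J$ has a bounded density there. Lemma \ref{access}$(ii)$ and \eqref{sandwich} give $w_k(n,y)\to0$. Applying \eqref{sandwich} again at time $J$ treats the points $(1,y)\in E'$ with $y\le y_1$.

It remains to treat $y>y_1$ when $\lambda_0<q_1$. Take $\lambda'\in(\lambda_0,q_1)$ and $\eps>0$ with $4\eps b(\hat y)<q_1-\lambda'$. Put $\Psi(1,y)=e^{Ly}$, and $\Psi(n,y)=\eps2^ne^{Ly}$ for $n\ge2$. On $\{y\ge y_1\}$,
\[
\frac{\LL\Psi}{\Psi}\le
\begin{cases}
-LD(y-y_1)-q(y)+4\eps b(y),&n=1,\\
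-L(n-1)\beta(y_1)+C_\eps n,&n\ge2 .
\end{cases}
\]
Both bounds are at most $-\lambda'$ for large $L$. Let $\sigma=T\wedge\inf\{t:Y_t\le y_1\}$. Since $1\le V\le C\Psi$, the variable $e^{\lambda_0\sigma}(1+V(Z_\sigma))$ is integrable. Dominated convergence in \eqref{sandwich} ends this step.

\smallskip\noindent\emph{Step 2: $w_k(x_k)\to0$ whenever $x_k\to x=(n,y)$ in $E'$.} If $y\ne y_n$, there is a point $x'\in E'$ whose flow sweeps a neighborhood of $x$ in $E'$, in finite time and with bounded jump rates. Then $w_k(x_k)\le Cw_k(x')\to0$ by \eqref{sandwich}.

If $y=y_n>0$, apply \eqref{sandwich} at time $J$. The first jump leads to $\partial$ or to points converging to $(n\pm1,y_n)$, which were just treated.

If $y=y_n=0$, do the same. The contribution of a birth tends to $0$ because $b(0)=0$. That of a death tends to $0$ by induction on $n$.

\smallskip\noindent\emph{Step 3.} By Step 2, $w_k\to0$ uniformly on the compact set $K\cap E'$. Let $\sigma$ be the hitting time of $K\cup\{\partial\}$. From $x\in E'$ we have $Z_\sigma\in(K\cap E')\cup\{\partial\}$, and Lemma \ref{lyap} gives $\PP_x(\sigma>t)\le e^{-\gamma t}V(x)$. So \eqref{sandwich} yields $\sup_{E'}w_k/V\to0$, a contradiction.
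\end{proof}

\begin{corollary}\label{gap}
We have $\lambda_0\in\Lambda$ if and only if $F_{\lambda_0}(o)<1$. If $\lambda_0<q_1$, then $F_{\lambda_0}(o)=1$, and $P^o_tV\le Ce^{-(\lambda_0+\omega)t}V$ for some $\omega>0$.
\end{corollary}

\begin{proof}
The first claim follows from \eqref{ren} and \eqref{UF}. Suppose $\lambda_0<q_1$, and set $\varphi(t)=\int_t^\infty e^{\lambda_0s}P^o_sV(x)\,\dd s$. Then
\[
\varphi(t)=e^{\lambda_0t}P^o_tU_{\lambda_0}V(x)\le-C\varphi'(t)\quad\text{a.e.},
\]
so $\varphi(t)\le Ce^{-t/C}V(x)$. Since $P_sV\le CV$, we have $e^{\lambda_0t}P^o_tV(x)\le C\varphi(t-1)$ for $t\ge1$. This is the stated bound.

Thus $F_\lambda(o)$ and $U_\lambda1(o)$ are finite and continuous near $\lambda_0$. If $F_{\lambda_0}(o)<1$, then \eqref{ren} would put some $\lambda>\lambda_0$ in $\Lambda$.
\end{proof}

\section{Existence and Classification of Quasi-Stationary Distributions}

A QSD with rate $\lambda>0$ is a probability $\nu$ on $E$ such that $\nu P_t=e^{-\lambda t}\nu$ for all $t\ge0$. By \eqref{comp}, every QSD is carried by $\{y\le y_1\}$. So the choice of $\hat y$ is irrelevant, and we are considering all QSDs with bounded nutrient.

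For $0<y\le y^*/2$ define the Stieltjes integral
\[
B(y)=\int_0^y\exp\Bigl(\int_u^{y^*/2}\frac{d(v)}{D(y^*-v)}\,\dd v\Bigr)\,\dd b(u).
\]
We say that the \emph{slow descent condition} (S) holds if either $\eta>0$ and $d(0)<\infty$, or
\[
\eta=0,\qquad B(y^*/2)<\infty,\qquad\int_0^{y^*/2}\frac{\dd B(y)}{(D+d(y))\,B(y)}=\infty .
\]

\begin{theorem}\label{main}
$(i)$ Suppose $\eta<Dy^*$. There is a QSD $\nu_*$ with rate $\lambda_0$, under which $N$ has moments of all orders.

If {\rm(S)} fails, $\nu_*$ is the only QSD.

If {\rm(S)} holds, there is for each $\lambda\in\Lambda$ a QSD $\nu_\lambda\ne\nu_*$ with rate $\lambda$. The QSDs are exactly $\nu_*$, the $\nu_\lambda$, and, if $\lambda_0\in\Lambda$, the convex combinations of $\nu_*$ and $\nu_{\lambda_0}$.

\noindent$(ii)$ If $\eta<Dy^*$ and {\rm(D)} holds, then $\Lambda=(0,\lambda_0)$. Under {\rm(S)} there is then exactly one QSD for each rate in $(0,\lambda_0]$.

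\noindent$(iii)$ Suppose $\eta\ge Dy^*$. If $d(0)=\infty$, there is no QSD. If $d(0)<\infty$, the QSDs are the laws under which $Y=0$ and $N$ has generating function $1-(1-s)^{\lambda/\td(0)}$, for $0<\lambda\le\td(0)$.
\end{theorem}

Part $(iii)$ shows that, when $d(0)=\infty$, the existence of a QSD with $Y\le y^*$ in \cite[Theorem 4.1, arXiv version]{CMMS} requires $\eta<Dy^*$. The proof given there uses this inequality implicitly.

\begin{corollary}\label{series}
Let $\eta<Dy^*$ and $\Sigma=\sum_{n\ge1}1/(n\td(y_n))$. If $\Sigma<\infty$, the QSD is unique. The converse holds if $\eta>0$ or if $d$ is integrable at $0$.
\end{corollary}

\begin{proof}
For $\eta>0$, $\Sigma<\infty$ means that $d(0)=\infty$. Let $\eta=0$. Since $c(y_n)/\beta(y_n)=n$, the series converges exactly when $\int_0\dd b/(\td\,b)$ does. We always have $\dd B/B\le\dd b/b$. If $d$ is integrable, also $\dd b/b\le C\,\dd B/B$.
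\end{proof}

For example, take $\eta=0$ and Monod's rate $b(y)=b_\infty y/(k+y)$. The QSD is unique if $d(y)\sim y^{-\sigma}$ for any $\sigma>0$. If $d(y)\sim|\log y|^\sigma$, it is unique exactly when $\sigma>1$. There is a continuum whenever $d$ is bounded.

The theorem follows from two lemmas and a proposition, in which $\eta<Dy^*$. Write $\bar x=(1,y_1)$.

\begin{lemma}\label{star}
Let $\nu_*$ be the probability proportional to
\[
\begin{cases}
U_{\lambda_0}(o,\cdot)&\text{if }\lambda_0\notin\Lambda,\\
\delta_{\bar x}+b(y_1)\,W_{\lambda_0}((2,y_1),\cdot)&\text{if }\lambda_0\in\Lambda .
\end{cases}
\]
Then $\nu_*$ is a QSD with rate $\lambda_0$, and $\nu_*(V)<\infty$.
\end{lemma}

\begin{proof}
The function $V$ is integrable by \eqref{ren} and Proposition \ref{harnack}. In the first case $F_{\lambda_0}(o)=1$, and for bounded $f$,
\begin{align*}
e^{\lambda_0s}U_{\lambda_0}P_sf(o)&=\EE_o\int_s^{\tau+s}e^{\lambda_0t}f(Z_t)\,\dd t\\
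&=U_{\lambda_0}f(o)+(F_{\lambda_0}(o)-1)\int_0^se^{\lambda_0t}P_tf(o)\,\dd t=U_{\lambda_0}f(o).
\end{align*}
In the second case $\lambda_0=q_1$ by Corollary \ref{gap}. Conditioning on the first jump gives
\[
e^{\lambda_0s}P_sf(\bar x)=f(\bar x)+b(y_1)\int_0^se^{\lambda_0t}P_tf(2,y_1)\,\dd t .
\]
Adding $b(y_1)e^{\lambda_0s}W_{\lambda_0}P_sf(2,y_1)$ to both sides proves invariance.
\end{proof}

To classify QSDs we examine their remote past. Let $\nu$ be a QSD with rate $\lambda$. Kolmogorov's extension theorem gives a $\sigma$-finite measure $\QQ$ on trajectories $(Z_t)_{t\in\RR}$ alive near $-\infty$, which is Markov with semigroup $P_t$ and satisfies
\[
\QQ(Z_s\in\cdot\,,\ T>s)=e^{-\lambda s}\nu .
\]
This is the Kuznetsov measure \cite{Ku}. Time shifts multiply it by the corresponding exponential factor.

Let $\sigma$ be a stopping time with values in $\RR\cup\{\infty\}$, which commutes with time shifts and is less than $T$ when finite. The shift property implies
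\[
\QQ(\sigma\in\dd s,\ Z_\sigma\in\dd x)=e^{-\lambda s}\,\dd s\,\Phi(\dd x)
\]
for some measure $\Phi$. We have $\Phi(E)\le\lambda$, because $\QQ(T>0)=1$. For an event $\Gamma$ of trajectories, the strong Markov property then gives
\begin{gather}
\QQ(Z_0\in\cdot\,,\ \sigma\le0<T)=\Phi W_\lambda,\label{flux}\\
\QQ\bigl(T>0,\ \sigma<\infty,\ Z_{\sigma+\cdot}\in\Gamma\bigr)=\lambda^{-1}\int\Phi(\dd x)\,\EE_x[e^{\lambda T};\Gamma].\label{flux2}
\end{gather}
We say that $\nu$ \emph{comes from infinity} if $N_t\to\infty$ as $t\to-\infty$, $\QQ$-almost everywhere.

\begin{lemma}\label{decomp}
Every QSD has rate $\lambda\le\lambda_0$. It is a convex combination of $\nu_*$ and of a QSD with rate $\lambda$ coming from infinity. The first can have positive weight only if $\lambda=\lambda_0$, and the second only if $\lambda\in\Lambda$.
\end{lemma}

\begin{proof}
For $\lambda'<\lambda$ we have $\infty>\nu(h_{\lambda'})\ge\nu(F_{\lambda'})h_{\lambda'}(o)$. Hence $\lambda\le\lambda_0$. Consider three disjoint sets of trajectories:
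\begin{itemize}
\item $\Omega_o$, where $o$ is visited at arbitrarily negative times;
\item $\Omega_{\bar x}$, where $Z_t=\bar x$ for all sufficiently negative $t$;
\item $\Omega_\infty$, where $N_t\to\infty$ as $t\to-\infty$.
\end{itemize}
We first show that they carry $\QQ$. By shifting time, it suffices to consider trajectories with $T>0$ that avoid $o$ on $(-\infty,0]$. Over these, the $\QQ$-integral of the number of births from level $n$ before time $0$ is at most
\[
\int_{-\infty}^0e^{-\lambda s}\int\nu(\{n\}\times\dd y)\,nb(y)\,P^o_{-s}1(n+1,y)\,\dd s
\le nb(y_1)\sup_{y\le y_1}U_\lambda1(n+1,y).
\]
This is finite by Proposition \ref{harnack}. So each level is crossed upwards finitely often, and $N_t$ has a limit as $t\to-\infty$.

If the limit is a finite $n$, contraction of the flow forces $Z_t=(n,y_n)$ near $-\infty$. The measure of staying at this point throughout $(-\infty,0]$ is at most $e^{(\lambda-q_n)s}$ for every $s>0$. By Lemma \ref{rates}, it vanishes unless $n=1$ and $\lambda=\lambda_0=q_1$. This proves the claim.

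Each of the three sets is shift invariant and determined by the remote past. The restriction of $\QQ$ to it is therefore again Markov, and its marginal at time $0$ is a multiple of a QSD with rate $\lambda$. We examine these marginals.

On $\Omega_o$, let $I$ be the intensity measure of the visits to $o$. Decomposing at the last visit before time $0$ shows that the marginal is $\int_{-\infty}^0I(\dd s)P^o_{-s}(o,\cdot)$. Thus $I$ is locally finite. The shift property gives $I(\dd s)=ke^{-\lambda s}\dd s$, and the marginal is $kU_\lambda(o,\cdot)$. Every visit has a predecessor, so $k=kF_\lambda(o)$. If $k>0$, then $\lambda=\lambda_0\notin\Lambda$, and the marginal is a multiple of $\nu_*$.

On $\Omega_{\bar x}$, apply \eqref{flux} at the first birth. The marginal is a multiple of $\delta_{\bar x}+b(y_1)W_{\lambda_0}((2,y_1),\cdot)$. If it is nonzero, its finiteness forces $\lambda_0\in\Lambda$. It is again a multiple of $\nu_*$.

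If $\QQ(\Omega_\infty)>0$, apply \eqref{flux} on $\Omega_\infty$ at the first visit to $o$. We get $W_\lambda1(o)<\infty$, that is, $\lambda\in\Lambda$.
\end{proof}

Write $\overline W_\lambda(x,\cdot)=W_\lambda(x,\cdot)/W_\lambda1(x)$.

\begin{proposition}\label{infinity}
Let $\lambda\in\Lambda$. If {\rm(S)} fails, no QSD with rate $\lambda$ comes from infinity. If {\rm(S)} holds, there is a QSD $\nu_\lambda$ with rate $\lambda$, which is a limit in total variation of measures $\overline W_\lambda(x_k,\cdot)$ with $x_k\in\{y<y_1\}$. Every QSD with rate $\lambda$ that comes from infinity equals $\nu_\lambda$.
\end{proposition}

This is proved in Section 5.

\begin{proof}[Proof of Theorem \ref{main}]
Part $(i)$ follows from the three statements above, since $p$ can be arbitrarily large. It only remains to check that $\nu_{\lambda_0}\ne\nu_*$ when $\lambda_0\in\Lambda$. In that case $\lambda_0=q_1$, and we saw that $y_1$ is not reached from below. Hence $\nu_{\lambda_0}(\{\bar x\})=0<\nu_*(\{\bar x\})$.

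Part $(ii)$ follows from Lemma \ref{rates} and Corollary \ref{gap}.

In $(iii)$ we have $y_1=0$, so a QSD is carried by $\{y=0\}$. This is impossible if $d(0)=\infty$. Otherwise $N$ is a linear pure death process on that set. For the generating function $g$ of $N$, quasi-stationarity reads
\[
1-g\bigl(1-e^{-\td(0)t}(1-s)\bigr)=e^{-\lambda t}(1-g(s)),\qquad g(0)=0 .
\]
The only solution is $1-(1-s)^{\lambda/\td(0)}$. It is a probability generating function exactly when $\lambda\le\td(0)$.
\end{proof}

\noindent\textbf{The case $\lambda_0\in\Lambda$ does occur.} Take $D=1$, $y^*=2$, $\eta=0$ and $b(y)=Ry$. Then $y_1=1$. Let $d(y)=4/\log(e/(1-y))$ for $y<1$, and $d=0$ afterwards. On $\{y<1\}$ put
\[
v(y)=\log\frac{e^2}{1-y},\qquad w(1,y)=v(y),\qquad w(n,y)=L(n-1)^2+20\int_0^yv\quad(n\ge2),
\]
and set $w(\partial)=1$. We have $q_1=1+R$. For $n\ge2$ and $R\le1/24$,
\[
(\LL+q_1)w\le-Ln^2/8+(50-60y)v(y)+C,
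\]
which is negative for a large $L$ independent of $R$. For $n=1$,
\[
(\LL+q_1)w=-1+R\,[\,y\,w(2,y)+(1-y)v(y)\,],
\]
which is negative for small $R$. So $\EE_oe^{q_1T}\le w(o)$, and $\lambda_0=q_1\in\Lambda$. Since $d$ is bounded, (S) holds. Thus a whole segment of QSDs has the maximal rate, and (D) cannot simply be dropped from $(ii)$.

\section{Quasi-Stationary Distributions Coming from Infinity}

We prove Proposition \ref{infinity}. Fix $\lambda\in\Lambda$. Since $(W_\lambda-e^{\lambda t}W_\lambda P_t)(x,\cdot)$ has mass at most $te^{\lambda t}$, we have the following criterion:
\begin{equation}\label{limit}
\begin{gathered}
\text{if }W_\lambda1(x_k)\to\infty\text{ and }\|\overline W_\lambda(x_k,\cdot)-\nu\|\to0,\\
\text{then $\nu$ is a QSD with rate }\lambda .
\end{gathered}
\end{equation}

\begin{proof}[Proof of Proposition \ref{infinity} when $\eta>0$]
On $\Omega_\infty$, at all sufficiently negative times, $G_N\le-1$ on $(0,\hat y]$ and $G_N(0)=0$. As $Y$ is bounded, it must vanish at these times. So a QSD can come from infinity only if $d(0)<\infty$.

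Assume $d(0)<\infty$, and let $n_1\ge2$ be the first index with $y_{n_1}=0$. Put $\pi_n=\prod_{k=n_1}^n(1-\lambda/(k\td(0)))$. By Lemma \ref{rates} this is positive, and it has order $n^{-\lambda/\td(0)}$. Conditioning on successive deaths gives
\[
\pi_nW_\lambda((n,0),\cdot)=W_\lambda((n_1-1,0),\cdot)+\sum_{k=n_1}^n\frac{\pi_{k-1}}{k\td(0)}\,\delta_{(k,0)} .
\]
The right side converges in total variation to a finite measure. By \eqref{limit}, its normalization $\nu_\lambda$ is a QSD.

Let $\nu$ come from infinity, with rate $\lambda$. Apply \eqref{flux} at the first visit to $(n,0)$. For almost every trajectory, this visit takes place before time $0$ once $n$ is large. Thus $\nu$ is a limit of multiples of $W_\lambda((n,0),\cdot)$, and $\nu=\nu_\lambda$.
\end{proof}

For the rest of the section $\eta=0$. Fix $0<a<\min(z,y^*/2)$ with $b(a)\le D/2$. On $(0,a]$, the function $m$ is nonincreasing, $m\ge\td/2\ge D/2$, and $q\le3m$. Define
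\[
A(y)=\int_y^a\frac mc,\qquad g=e^A\frac\beta c,\qquad H(y)=\int_0^y\frac{mg}c,\qquad M(y)=\int_0^ye^A\,\dd\Bigl(\frac\beta c\Bigr).
\]
Integration by parts gives
\begin{equation}\label{parts}
\int_{y'}^ye^A\,\dd(\beta/c)=g(y)-g(y')+\int_{y'}^ymg/c .
\end{equation}
If $M$ is finite, it is continuous and strictly increasing, and $g\le M$. Hence $g(0+)=0$ and $M=g+H$. In that case put
\[
\phi(s)=\frac1{m(M^{-1}(s\wedge M(a)))},\qquad\theta(s)=\int_s^1\phi(s')\,\frac{\dd s'}{s'} .
\]
The function $\phi$ is nondecreasing and at most $2/D$.

\emph{Condition {\rm(S)} is equivalent to $M<\infty$ and $\theta(0+)=\infty$.} To see this, note that $A$ differs from the exponent in $B$ by a bounded function. Moreover,
\[
\dd(\beta/c)=\dd\beta/c+D\beta c^{-2}\dd y,\qquad \int_0^ye^A\beta\le y\int_0^ye^A\,\dd\beta .
\]
So $M$ and $B$ are comparable. Since $1/\td$ is bounded and monotone, integration by parts shows that $\int_0\dd\log M/\td$ and $\int_0\dd\log B/\td$ diverge together. Finally, $m$ and $\td$ are comparable.

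We use the coordinate $X(n,y)=e^{A(y)}/n$ and the processes
\[
\xi_t=\log\frac{N_t}{N_0}+\int_0^tm(Y_s)\,\dd s,\qquad
\tX_t=X(Z_t)e^{\xi_t},\qquad
\rho_t=\frac{N_t\beta(Y_t)}{c(Y_t)}=\frac{g(Y_t)}{X(Z_t)} .
\]
The process $\xi$ measures the demographic noise. The process $\tX$ is continuous and increasing, and
\begin{equation}\label{ode}
Y'=c(Y)(1-\rho),\qquad\tX'=m(Y)\rho\tX=m(Y)g(Y)e^{\xi}.
\end{equation}
When $M$ is finite, put $\Theta(x)=\theta(X(x))$ and
\[
\CC_\kappa=\{(n,y):0<y\le a,\ \kappa^{-1}\le X(n,y)/M(y)\le\kappa\}.
\]
On $\CC_\kappa$ we have $n\ge1/(\kappa M(y))$, which tends to infinity as $y\to0$. For $\kappa\ge4$, this set contains points with arbitrarily small $y$.

The first lemma is deterministic. It shows that $\Theta$ serves as a clock for the descent.

\begin{lemma}\label{corridor}
Suppose $M<\infty$, $\kappa\ge4$ and $Z_0\in\CC_\kappa$. Suppose that $Y\le u\le a$ and $|\xi|\le\eps\le\log2$ on $[0,t]$. Then $Z_t\in\CC_{4\kappa}$, and
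\[
|t-\Theta(Z_0)+\Theta(Z_t)|\le2\eps/D+\omega_\kappa(u),
\]
where $\omega_\kappa$ is a bounded deterministic function with $\omega_\kappa(0+)=0$.
\end{lemma}

\begin{proof}
Let $s$ be the supremum of the times before $t$ at which $\rho>1/2$, with $s=0$ if there is none. At such times $\tX\le4g(Y)$, so $\tX_s\le\kappa M(Y_s)$. On $(s,t)$, $Y$ increases, and $\tX'\le4(H(Y))'$ by \eqref{ode}. Hence $\tX_t\le(\kappa+4)M(Y_t)$.

Next, $(H(Y))'\le2\tX'$ at all times, so $H(Y)\le\kappa\tX$. Whenever $M(Y)>(\kappa+2)\tX$, we therefore have $g(Y)>2\tX$. Then $\rho>1$, and $M(Y)/\tX$ decreases. It follows that $M(Y)\le(\kappa+2)\tX$ throughout.

Thus $\tX/M(Y)\in[1/(2\kappa),2\kappa]$, which proves the first claim. By \eqref{ode},
\[
t=\int_{Y_0}^{Y_t}\frac{\dd y}{c(y)}+\int_0^t\phi(M(Y))\,\dd\log\tX .
\]
The first term is at most $u/c(a)$ in absolute value. The second differs from $\theta(\tX_0)-\theta(\tX_t)$ by at most
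\[
\int_0^{\tX_t}\bigl[\phi(2\kappa s)-\phi(s/2\kappa)\bigr]\frac{\dd s}s\le2\log(2\kappa)\,\bigl[\phi(4\kappa^2M(u))-\phi(0+)\bigr].
\]
Finally, $|\theta(\tX_t)-\Theta(Z_t)|\le2\eps/D$.
\end{proof}

To control the noise, we cut the descent into stages. A \emph{stage} started at $(n,y)$, with $y<a$, ends at the first time $S$ when $N\le n/2$, or $Y=a$, or $|\xi|>n^{-1/4}$. Here $\xi$ is counted from the start of the stage. The stage \emph{fails} if $|\xi_S|>n^{-1/4}$.

\begin{lemma}\label{stage}
For large $n$, uniformly in $y<a$,
\[
\PP_{(n,y)}(\text{failure})\le\EE_{(n,y)}[e^{\lambda T};\text{failure}]\le Cn^pe^{-n^{1/4}} .
\]
\end{lemma}

\begin{proof}
Before $S$ we have $n/2<N\le2n$ and $\int m(Y)\,\dd t\le1$. In particular $S\le2/D$. For $k=\pm\sqrt n$, Taylor's formula and $q\le3m$ give $\LL N^k\le(-k+C)\,mN^k$ before $S$. So $\exp(k\xi-C\int m)$, stopped at $S$, is a supermartingale. The probability of failure is therefore at most $Ce^{-n^{1/4}}$. At time $S$ we have $h_\lambda(Z_S)\le Cn^p$, by Proposition \ref{harnack}. The strong Markov property concludes the proof.
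\end{proof}

Let $\sigma_u$ be the first time that $Y=u$ before extinction. We put $Z_{\sigma_u}=\partial$ if there is no such time.

\begin{lemma}\label{descent}
Assume {\rm(S)}, and let $\kappa\ge4$ and $\eps>0$. For all sufficiently small $u$ and all $x\in\CC_\kappa\cap\{y<u\}$, there is an event $\GG$, determined at time $\sigma_u$, with the following properties. On $\GG$,
\[
Z_{\sigma_u}\in\CC_{4\kappa},\qquad|\sigma_u-\Theta(x)+\Theta(Z_{\sigma_u})|\le\eps .
\]
Moreover, $\PP_x(\GG^c)\le\eps$ and $\EE_x[e^{\lambda T};\GG^c]\le\eps e^{\lambda\Theta(x)}$.
\end{lemma}

\begin{proof}
Run successive stages, and let $\GG$ be the event that no failure occurs up to $\sigma_u$. Choose $\ell$ large. Then choose $u$ so small that $n\ge2\ell$ and $\Theta\ge0$ on $\CC_{4\kappa}\cap\{y\le u\}$.

Stop the process at $\sigma_u$, at the first failure, or when $N<\ell$, whichever comes first. The initial populations of the stages decrease geometrically, so $|\xi|\le C\ell^{-1/4}$ up to this time. By Lemma \ref{corridor}, the trajectory stays in $\CC_{4\kappa}$. Hence $N<\ell$ does not come first. The same lemma gives the estimate of $\sigma_u$ on $\GG$.

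It also shows that each of these stages begins before time $\Theta(x)+1$. Summing Lemma \ref{stage} over the first stage to fail, we obtain
\[
\EE_x[e^{\lambda T};\GG^c]\le Ce^{\lambda\Theta(x)}\sum_{n\ge\ell}n^pe^{-n^{1/4}} .
\]
The same sum bounds $\PP_x(\GG^c)$, without the factor $e^{\lambda\Theta(x)}$.
\end{proof}

The next lemma shows that the descent forgets its starting point. We couple two copies of the process at equal nutrient concentrations, letting their clocks differ.

\begin{lemma}\label{merge}
For every sufficiently small $u$ there is $C_u$ with the following property. If $0<v<u$, $G_n(v)\ge0$ and $G_{n'}(v)\ge0$, then
\[
\bigl\|\PP_{(n,v)}(Z_{\sigma_u}\in\cdot)-\PP_{(n',v)}(Z_{\sigma_u}\in\cdot)\bigr\|\le C_u\bigl(X(n,v)+X(n',v)\bigr).
\]
\end{lemma}

\begin{proof}
Put $\psi(n)=1/(n+1)$, including $\psi(0)=1$.

\smallskip\noindent\emph{Step 1: excursions.} Suppose that $y\le u$ and $0\le G_n(y)<\beta(y)$, that is, $n\le c(y)/\beta(y)<n+1$. Such an $n$ is large when $u$ is small. Started from $(n+1,y)$, the nutrient first decreases. Let $\zeta$ be the time at which it returns to $y$, or the extinction time if that comes first. Then $N_\zeta\le n$. We claim that
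\begin{equation}\label{exc}
\EE_{(n+1,y)}[\psi(N_\zeta)-\psi(n)]\le Cn^{-5/4}.
\end{equation}
Put $\eps=n^{-1/4}$ and $s(t)=\int_0^tm(Y)$, and suppose that the first stage does not fail. During that stage and before $\zeta$, we have $\rho\le N/n\le e^{2\eps-s(t)}$. By \eqref{ode},
\[
0\le A(Y_t)-A(y)\le\int_0^{s(t)}(e^{2\eps-s}-1)\,\dd s .
\]
For large $n$, the right side is negative when $s(t)=6\eps$. The stage cannot end while $s(t)\le6\eps$ and $Y\le y$. Hence $s(\zeta)\le6\eps$ and $N_\zeta\ge ne^{-7\eps}$. Together with Lemma \ref{stage}, this proves \eqref{exc}.

\smallskip\noindent\emph{Step 2: the coupling.} Suppose the copies are at $(n,y)$ and $(n',y)$, with $n>n'\ge1$ and $G_n(y)\ge0$. Then $G_{n'}(y)\ge G_n(y)+\beta(y)>0$. Run the larger copy at unit speed and the smaller at speed $G_n(y)/G_{n'}(y)$, with independent jumps. Their nutrient concentrations remain equal.

If a birth makes the nutrient drift of the larger copy negative, freeze the other copy until the excursion of Step 1 is over. Count this excursion as a single jump of the pair, and relabel the copies if necessary.

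Stop when the copies coincide, when one is extinct, or when $y=u$. This happens almost surely, because extinction is certain and one copy always runs at unit speed. Continue the copies together if they coincide, and independently otherwise. On its own clock, each copy has the law of $Z$. Until the stopping time, the pair has finitely many possible levels and bounded rates.

\smallskip\noindent\emph{Step 3: a supermartingale.} Let $\Delta=|\psi(n')-\psi(n)|$ and $\chi=2\psi^2/(1+\psi)$. Direct computation gives
\[
\LL\psi=m\psi+b\chi,\qquad(c+\beta)\psi(n)=G_n\psi(n)+\beta .
\]
The second identity implies
\[
\frac{G_n}{G_{n'}}\psi(n')-\psi(n)=\frac{G_n\Delta-\beta(1-G_n/G_{n'})}{c+\beta},\qquad\frac{\psi(n')}{G_{n'}}\le\frac2c .
\]
Also $\chi(n')-\chi(n)\le4\psi(n')\Delta$ and $G_n/G_{n'}\le1$. If every birth is treated as an ordinary jump, the drift of $\Delta$ is therefore
\begin{equation}\label{drift}
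\frac{G_n}{G_{n'}}\LL\psi(n')-\LL\psi(n)\le\frac{m+8b}c\,G_n\Delta-\frac{m\beta}{c+\beta}\Bigl(1-\frac{G_n}{G_{n'}}\Bigr).
\end{equation}
Excursions occur only when $G_n<\beta$. In that case $G_n/G_{n'}\le1/2$ and $\beta/(c+\beta)\ge1/(n+2)$. So the term subtracted in \eqref{drift} is at least $D/(4(n+2))$.

They occur at rate $nb\le RDy^*$. By \eqref{exc} and the triangle inequality, they add at most $Cn^{-5/4}$ to the drift. For small $u$ the subtracted term is larger. Since the common nutrient moves at speed $G_n$, the process
\[
\Delta\,\exp\int_Y^a\frac{m+8b}c
\]
is a supermartingale.

Its initial value is at most $C(X(n,v)+X(n',v))$. If the copies do not coincide at the stopping time, its final value is at least $(c(u)/\beta(u)+2)^{-2}$. Markov's inequality proves the lemma.
\end{proof}

\begin{lemma}\label{martin}
Assume {\rm(S)}. As $y\to0$ with $x=(n,y)\in\CC_{32}$, the measures $\overline W_\lambda(x,\cdot)$ converge in total variation to a QSD $\nu_\lambda$ with rate $\lambda$.
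\end{lemma}

\begin{proof}
For $0\le f\le1$ put $k_f=e^{-\lambda\Theta}W_\lambda f$. Fix $\kappa\ge4$ and $\eps\le1/2$, and take $u$ as in Lemma \ref{descent}. Since $\theta(0+)=\infty$, we may also require $e^{-\lambda\Theta}\le\eps$ on $\CC_{4\kappa}\cap\{y\le u\}$.

Split $W_\lambda f(x)$ according to $\GG$, and on $\GG$ split the time integral at $\sigma_u$. For $x\in\CC_\kappa\cap\{y<u\}$ this gives
\begin{equation}\label{kf}
k_f(x)=\EE_x[e^{\lambda\vartheta}k_f(Z_{\sigma_u});\GG]+\eps',\qquad|\vartheta|\le\eps,\quad0\le\eps'\le C\eps .
\end{equation}
For fixed $u$, the state $Z_{\sigma_u}$ ranges over a finite subset of $E'$ on $\GG$. Taking $\eps=1/2$, we see that $k_1$ is bounded above and below by positive constants on $\CC_\kappa$, for small $y$. This holds for every $\kappa\ge4$.

Now take $\kappa=32$, and use this bound on $\CC_{128}$. For small $u$, \eqref{kf} becomes
\begin{equation}\label{kf2}
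\bigl|k_f(x)-\EE_x[(k_f\one_{\CC_{128}})(Z_{\sigma_u})]\bigr|\le C\eps,
\end{equation}
with $C$ independent of $\eps$, $u$, $f$ and $x$.

For fixed small $u$, the law of $Z_{\sigma_u}$ is Cauchy in total variation as $y\to0$ in $\CC_{32}$. Indeed, start two copies below a much smaller concentration $v$, and run each until $\sigma_v$. By Lemma \ref{descent}, with probability tending to $1$ as $v\to0$, both are alive and satisfy $X\le128M(v)$. Both also satisfy $G_N(v)\ge0$, since they arrive from below. Lemma \ref{merge} then applies.

By \eqref{kf2}, $k_f(x)$ is Cauchy, uniformly in $f$. The limit of $k_1$ is positive, and $\Theta(x)\to\infty$. We conclude by \eqref{limit}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{infinity} when $\eta=0$]
Existence under (S) is Lemma \ref{martin}. Conversely, let $\nu$ come from infinity, with rate $\lambda$. We do not assume (S). By \eqref{comp}, $Y_t\to0$ as $t\to-\infty$. Also $Y_t>0$ at all times, since $G_n(0)>0$.

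Start a stage at the first time that $N=2^j$, provided that $Y<a$ at that time. By \eqref{flux2} and Lemma \ref{stage}, its failure has $\QQ$-measure at most $C2^{jp}e^{-2^{j/4}}$ on $\{T>0\}$. By the Borel--Cantelli lemma, only finitely many of these stages fail.

Consequently $\log N_t+\int^tm(Y)$ converges as $t\to-\infty$. Subtract its limit to define $\xi$, and put $\tX=X(Z)e^\xi$ as before. Then \eqref{ode} still holds. Choose $t_0$ such that $Y\le a$ and $|\xi|\le\frac12\log2$ on $(-\infty,t_0]$, and let $t\le t_0$.

By \eqref{ode}, $\int_{Y_s}^{Y_t}mg/c\le2\tX_t$ for $s<t$. Letting $s\to-\infty$ gives $H(Y_t)\le2\tX_t$. Just as $Y$ first reaches a value $y\le Y_t$, we have $\rho\le1$, so $g(y)\le2\tX_t$. By \eqref{parts}, $M$ is finite, and
\[
M(Y_t)\le4\tX_t\le8X(Z_t).
\]

There are times $t_k\to-\infty$ at which $\rho\ge1/2$. Otherwise $Y'\ge c(a)/2$ near $-\infty$, contradicting $Y>0$. At these times $X\le2g\le2M$, so $Z_{t_k}\in\CC_8$.

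Apply Lemma \ref{corridor} from time $t_k$. It shows that $Z_t\in\CC_{32}$ for all $t\le t_0$, and that $\Theta(Z_{t_k})\to\infty$. Hence $\theta(0+)=\infty$, and (S) holds.

Finally, apply \eqref{flux} to the time equal to $\sigma_u$ if $Z_{\sigma_u}\in\CC_{32}$, and to $\infty$ otherwise. For almost every trajectory this time is negative once $u$ is small. By dominated convergence, $\nu$ is the limit as $u\to0$ of mixtures of the measures $\overline W_\lambda(x,\cdot)$ with $x\in\CC_{32}\cap\{y=u\}$. Lemma \ref{martin} gives $\nu=\nu_\lambda$.
\end{proof}

\section{Convergence of the Conditioned Process}

\begin{theorem}\label{conv}
Assume $\eta<Dy^*$ and {\rm(D)}. Let $p>\lambda_0/(D+d(0))$, which allows every $p>0$ if $d(0)=\infty$. There are a function $h>0$ on $E$ and constants $C,\omega>0$ such that, for every initial law $\mu$ with $\EE_\mu N_0^p<\infty$,
\[
\bigl\|\PP_\mu(Z_t\in\cdot\mid T>t)-\nu_*\bigr\|\le C\,\frac{\EE_\mu N_0^p}{\mu(h)}\,e^{-\omega t}.
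\]
If $d(0)<\infty$, then $\inf h>0$, and convergence fails for some $\mu$ with a finite moment of order $p$ whenever $p<\lambda_0/(D+d(0))$.

If $\Sigma<\infty$, the estimate holds for every initial law on $E$, with $1$ in place of $\EE_\mu N_0^p$.
\end{theorem}

\begin{proof}
We use Stone's decomposition in the following form (\cite{St}; \cite[Theorem VII.2.10]{As}). Suppose a probability on $(0,\infty)$ has mean $\bar t$, an exponential moment, and a nonzero absolutely continuous component. Then its renewal measure is the sum of a finite measure with an exponential moment and of a measure with bounded density $1/\bar t+O(e^{-\omega t})$, for some $\omega>0$.

Let $\Pi_x(\dd t)=e^{\lambda_0t}\PP_x(\tau\in\dd t)$. By Lemma \ref{rates} and Corollary \ref{gap}, $\Pi_o$ is a probability. Moreover, for some $\omega>0$ and all $|f|\le1$,
\begin{equation}\label{tails}
\int e^{\omega t}\,\Pi_x(\dd t)\le CV(x),\qquad e^{\lambda_0t}|P^o_tf(x)|\le Ce^{-\omega t}V(x).
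\end{equation}
To find an absolutely continuous component of $\Pi_o$, consider a return made of one birth, followed by one death at a concentration $y\in(y_2,z)$. Given the birth time, $y$ has a density, and
\[
\tau=\text{const}+\int_y^z\Bigl(\frac1{G_1}+\frac1{|G_2|}\Bigr).
\]
This is a $C^1$ function of $y$ with nonzero derivative.

Let $\mathcal U$ be the renewal measure of $\Pi_o$, and put $v_f(t)=e^{\lambda_0t}P^o_tf(o)$. Decomposing at the visits to $o$ gives
\[
e^{\lambda_0t}P_tf(x)=e^{\lambda_0t}P^o_tf(x)+(\Pi_x*\mathcal U*v_f)(t).
\]
Stone's decomposition and \eqref{tails} yield, with a smaller $\omega$,
\[
\bigl\|e^{\lambda_0t}P_t(x,\cdot)-h(x)\nu_*\bigr\|\le CV(x)e^{-\omega t},\qquad h=F_{\lambda_0}\,U_{\lambda_0}1(o)/\bar t .
\]
Integrating against $\mu$ and normalizing proves the estimate. Positivity of $h$ follows from Lemma \ref{access}.

Suppose $d(0)<\infty$. Level $1$ is compact and is visited before extinction, so $\inf h>0$ by Lemma \ref{access}. Also (S) holds, and $N$ dominates a linear pure death process with individual rate $\td(0)$. At least $n$ bacteria thus survive for a time $(\log n)/\td(0)$ with probability at least $1/2$. It follows that
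\[
\nu_\lambda(N\ge n)\le2n^{-\lambda/\td(0)} .
\]
For $p<\lambda_0/\td(0)$, take $\mu=\nu_\lambda$ with $p\,\td(0)<\lambda<\lambda_0$. This law has a finite moment of order $p$, and its conditioned evolution is constant and different from $\nu_*$.

Finally, suppose $\Sigma<\infty$. Let $T_\ell$ be the first time that $N\le\ell$. We claim that $\sup_x\EE_xT_\ell\to0$ as $\ell\to\infty$. If $\eta>0$, then $d(0)=\infty$, and $T_\ell\le\hat y/(\ell\eta-Dy^*)$ for large $\ell$.

If $\eta=0$, let $\zeta$ be the first time that $N\le\ell$ or $N\beta(Y)\le2Dy^*$. Before $\zeta$ we have $Y'\le-\max(Dy^*,\ell\beta(Y)/2)$. Therefore
\[
\zeta\le\int_0^{\hat y}\frac{\dd y}{\max(Dy^*,\ell\beta(y)/2)}\longrightarrow0 .
\]
If $N_\zeta=n>\ell$ and $\ell$ is large, then $Y_\zeta\le y_{\lfloor n/4\rfloor}$. By \eqref{comp}, $Y\le y_{\lfloor k/4\rfloor}$ during the subsequent first passage from $k$ to $k-1$, for $\ell<k\le n$. The drift of $N$ is then at most $-k\td(y_{\lfloor k/4\rfloor})/2$. So this passage has mean duration at most $2/(k\td(y_{\lfloor k/4\rfloor}))$. These bounds are summable, which proves the claim.

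The Markov property gives $\sup_x\EE_xT_\ell^j\le j!\,(\sup_x\EE_xT_\ell)^j$ for every $j$. Hence $\sup_x\EE_xe^{(\lambda_0+1)T_\ell}<\infty$ for large $\ell$. Since $V$ is bounded on $\{n\le\ell\}$, the strong Markov property at $T_\ell$ gives \eqref{tails} with $1$ in place of $V$. The renewal argument is unchanged.
\end{proof}

\end{document}
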